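\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CEP}{\mathsf{CEP}}
\newcommand{\CVP}{\mathsf{CVP}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\tNC}{\widetilde{\mathsf{NC}}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\DET}{\mathsf{DET}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\aR}{R_+}
\newcommand{\mR}{R_{\bullet}}
\newcommand{\op}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Circuit Evaluation Beyond Finite Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

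\begin{document}
\maketitle

\begin{abstract}
Ganardi, Hucke, K\"onig and Lohrey proved that circuit evaluation over a finite semiring is in $\DET\subseteq\NC^2$ or $\Ptime$-complete. They asked whether every finite algebraic structure has a circuit evaluation problem that is in $\NC$ or $\Ptime$-complete. We extend their dichotomy to semirings with non-commutative addition, and we answer their question negatively unless $\Ptime$ has uniform circuits of polylogarithmic depth and size $n^{O(\log\log n)}$. In particular, the answer is negative if $\mathsf{PSPACE}\neq\mathsf{EXP}$. The dichotomy then fails as soon as distributivity or one of the two associative laws is dropped. Unconditionally, every restriction of the Boolean circuit value problem to a logspace-decidable class of circuits is equivalent, under polylogarithmic-space reductions, to circuit evaluation over a finite structure.
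\end{abstract}

\section{Introduction}

The circuit evaluation problem $\CEP(\A)$ for an algebraic structure $\A$ asks for the value of an expression over $\A$ that is given as a directed acyclic graph. For finite $\A$ it belongs to $\Ptime$, and one would like to know when it has an efficient parallel algorithm.

Ladner \cite{Lad75a} showed that the problem is $\Ptime$-complete for the Boolean semiring. For a finite semigroup it is in $\DET\subseteq\NC^2$ if the semigroup is solvable, and $\Ptime$-complete otherwise \cite{BMPT}. Ganardi, Hucke, K\"onig and Lohrey \cite{GHKL} obtained a dichotomy between the same two classes for finite semirings, which need not have a zero or a one. Here there are two sources of hardness: a non-solvable multiplicative semigroup, and a subsemiring with an additive identity $0$ and a multiplicative identity $1\neq0$. They name a dichotomy for all finite structures as the ultimate goal, and ask whether $\CEP(\A)$ is always in $\NC$ or $\Ptime$-complete.

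In this paper we determine which of the semiring axioms the dichotomy depends on, and we answer this question. The results are as follows.
\begin{enumerate}[(1)]
\item Commutativity of addition is not needed. Without it, the only new source of hardness is a non-solvable additive semigroup (Theorem~\ref{thm-semiring}).
\item For every logspace-decidable class $\K$ of Boolean circuits there is a finite structure $\A$ such that $\CEP(\A)$ is equivalent, under polylogarithmic-space reductions, to the evaluation of circuits from $\K$ (Theorem~\ref{thm-universal}).
\item If $\mathsf{PSPACE}\neq\mathsf{EXP}$, then $\CEP(\A)$ is neither in $\NC$ nor $\Ptime$-complete for some finite $\A$. A hypothesis close to $\Ptime\neq\NC$ suffices (Theorem~\ref{thm-intermediate}).
\item If $\Ptime\neq\NC$, then it is undecidable whether $\CEP(\A)$ is in $\NC$, and whether it is $\Ptime$-complete (Theorem~\ref{thm-undecidable}).
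\end{enumerate}
Statements (2)--(4) already hold for structures $(R,+,\cdot)$ that violate only associativity of $+$, only associativity of $\cdot$, or only distributivity.

For (1) we evaluate the circuit in a constant number of phases, as in \cite{GHKL}. The new observation is that in each phase the middle factors of a long product can be replaced by precomputed constants. This makes the type functions of \cite{GHKL} unnecessary.

Statements (2)--(4) come from one construction. We simulate a partial algebra whose elements have $2m$ bits by one whose elements have $m$ bits, without making evaluation harder. The smaller algebra can afford only half of the consistency tests that the simulation requires. It therefore accepts a claim that some bit equals $p$ if the tests in half number $p$ succeed. If both halves succeed, then the simulation is faithful. If one half fails, then a parallel algorithm learns the only claim that can be accepted, so an unfaithful simulation gains nothing. The recursion theorem turns this into a single finite structure that simulates an infinite sequence of ever larger algebras.

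\paragraph*{Further related work}
Circuits over non-associative groupoids are studied in \cite{BM,MTLBD}. The second paper extends results of \cite{BMPT} to loops and quasigroups. Kawa{\l}ek and Krzaczkowski \cite{KK} recently classified the languages recognized by non-uniform circuit families over algebras from congruence modular varieties. Self-simulation by means of the recursion theorem, with parameters that grow from level to level, is a technique from cellular automata and tilings; see G\'acs \cite{Gacs} and Durand, Romashchenko and Shen \cite{DRS}. For (3) we also use Ladner's delayed diagonalization \cite{Lad75b}, which was applied inside $\Ptime$ in \cite{Vol}.

\section{Computational complexity}

Completeness refers to logspace many-one reductions. As in \cite{GHKL}, $\AC^0(\NL,f_1,\dots,f_k)$ is the class of functions computed by uniform circuits of constant depth and polynomial size with oracle gates for graph reachability and $f_1,\dots,f_k$. It is closed under composition and contains all logspace-computable functions. The class $\DET$ is the $\AC^0$-closure of the integer determinant, and $\AC^0(\NL)\subseteq\DET\subseteq\NC^2$. We write $\NC^X$ for logspace-uniform $\NC$ with oracle gates for $X$.

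Let $\tNC$ be the class of languages decided by Boolean circuits of polylogarithmic depth and size $n^{O(\log\log n)}$ that can be constructed in space $O(\log n\log\log n)$. Then
\[
\NC\subseteq\tNC\subseteq\mathsf{DSPACE}(\log^{O(1)}n).
\]
By padding, $\Ptime\subseteq\tNC$ would imply $\mathsf{PSPACE}=\mathsf{EXP}$.

We use the standard bounds for composition. Suppose that a fixed function from $\AC^0(\NL)$ is applied $r$ times and that all strings involved have length at most $S$. The result is then computed by circuits of depth $O(r\log^2S)$ and size $rS^{O(1)}$, constructible in space $O(\log(rS))$. If the function is logspace-computable, then space $O(r\log S)$ suffices to compute the result.

When a Boolean circuit $C$ is an input, its gates are $1,\dots,n$. Each gate is a constant or applies a binary Boolean function to two earlier gates. The value of gate $t$ is denoted by $y_t$. For a class $\K$ of such circuits let
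\[
\CVP(\K)=\{(C,t)\mid C\in\K,\ y_t=1\}.
\]
For the class of all circuits this is the $\Ptime$-complete problem $\CVP$.

\section{Algebraic structures, semigroups, and semirings}

A \emph{structure} is a non-empty set with finitely many operations. In a \emph{partial algebra} the operations may be undefined on some arguments. Nullary operations are allowed.

\subsection{Semigroups}

A finite semigroup is \emph{solvable} if all its subgroups are solvable. Two elements are \emph{$\mathcal J$-equivalent} if each is a factor of the other. A \emph{band} is a semigroup of idempotents. We need two standard facts \cite{Howie,RS}.
\begin{enumerate}[(S1)]
\item If an element $x$ of a finite semigroup is $\mathcal J$-equivalent to its idempotent power $x^\omega$, then $x=x^{\omega+1}$.
\item If $x_1,\dots,x_l$ ($l\geq2$) are $\mathcal J$-equivalent elements of a band, then $x_1\cdots x_l=x_1x_l$.
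\end{enumerate}

\subsection{Semirings}

A \emph{generalized semiring} $(R,+,\cdot)$ consists of two semigroups $\aR=(R,+)$ and $\mR=(R,\cdot)$ such that $\cdot$ distributes over $+$ from both sides. It is a \emph{semiring} if $+$ is commutative. It is \emph{$\{0,1\}$-free} if no substructure has an additive identity $0$ and a multiplicative identity $1\neq0$.

We write $kx$ for the sum of $k$ copies of $x$, so that $(kx)y=k(xy)=x(ky)$. For finite $R$ we fix $\omega\geq1$ such that, for all $x$, the element $\omega x$ is additively idempotent and $x^\omega$ is multiplicatively idempotent.

\section{Circuit evaluation and main results}

A \emph{circuit} over a structure $\A$ is a directed acyclic graph. Its \emph{input gates} are labelled with elements of $\A$. Its \emph{inner gates} are labelled with operations and have an ordered list of inputs of the right length. The value of a gate $X$ is $[X]$. A gate is \emph{below} $X$ if there is a possibly empty path from it to $X$. The problem $\CEP(\A)$ asks, for a circuit, a gate $X$ and an element $a$, whether $[X]=a$.

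\begin{theorem}[\cite{BMPT}, see also \cite{GHKL}]\label{thm-semigroup}
For a finite semigroup $S$, the problem $\CEP(S)$ is in $\DET$ if $S$ is solvable, and $\Ptime$-complete otherwise.
\end{theorem}

\begin{theorem}[\cite{GHKL}]\label{thm-old}
For a finite semiring $R$, the problem $\CEP(R)$ is in $\AC^0(\NL,\CEP(\aR),\CEP(\mR))$ if $R$ is $\{0,1\}$-free, and $\Ptime$-complete otherwise.
\end{theorem}

Our first result removes the commutativity assumption.

\begin{theorem}\label{thm-semiring}
Theorem~\ref{thm-old} holds for every finite generalized semiring $R$. Hence $\CEP(R)$ is in $\DET$ if $R$ is $\{0,1\}$-free and both $\aR$ and $\mR$ are solvable. In all other cases it is $\Ptime$-complete.
\end{theorem}

Arbitrary finite structures behave very differently.

\begin{theorem}\label{thm-universal}
For every logspace-decidable class $\K$ of Boolean circuits there is a finite structure $\A$ such that $\CEP(\A)\in\NC^{\CVP(\K)}$ and $\CVP(\K)$ is many-one reducible to $\CEP(\A)$ in space $O(\log^3n)$.
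\end{theorem}

For example, some finite structure captures in this sense the comparator circuit value problem \cite{MS}.

\begin{theorem}\label{thm-intermediate}
If $\Ptime\not\subseteq\tNC$, then there is a finite structure $\A$ such that $\CEP(\A)$ is not in $\NC$ and is not $\Ptime$-hard, even under $\NC$ Turing reductions.
\end{theorem}

\begin{theorem}\label{thm-undecidable}
From a Turing machine $Z$ one can compute a finite structure $\A$ such that $\CEP(\A)$ is $\Ptime$-complete if $Z$ halts on the empty input, and is in $\NC$ otherwise.
\end{theorem}

\begin{corollary}\label{cor-axioms}
Choose one of the following axioms: associativity of $+$, associativity of $\cdot$, distributivity. In Theorems~\ref{thm-universal}--\ref{thm-undecidable} one can take for $\A$ a structure $(R,+,\cdot)$ with two commutative operations that satisfies the other two axioms.
\end{corollary}

In a circuit over a \emph{partial} algebra, every gate is labelled with an operation, so the only constants are the nullary operations. A gate is \emph{defined} if its inputs are defined and its operation is defined on their values. To \emph{evaluate} a circuit is to list its defined gates with their values.

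All our algorithms use a verification step from \cite{GHKL}. A \emph{guess} assigns an element to each gate. A gate is \emph{locally correct} if its guess results from applying its label to the guesses for its inputs. It is \emph{confirmed} if all gates below it are locally correct.

\begin{lemma}\label{lem-guess}
A gate is confirmed if and only if all gates below it are defined and guessed correctly. If the operations are computable in logspace, then the confirmed gates can be found in $\AC^0(\NL)$.
\end{lemma}

\begin{proof}
The first statement follows by induction along the circuit. The second needs only local tests and reachability.
\end{proof}

In particular, a circuit can be evaluated from any guess that is correct on its defined gates.

\section{Proof of Theorem~\ref{thm-semiring}}

Suppose that a substructure of $R$ has identities $0\neq1$. Then $0\cdot0=0\cdot0+1\cdot0=(0+1)\cdot0=0$. Hence $\{0\}\cup\{k1\mid k\geq1\}$ is a substructure with commutative addition, and Theorem~\ref{thm-old} gives $\Ptime$-hardness. The second part of Theorem~\ref{thm-semiring} follows from the first by Theorem~\ref{thm-semigroup}. It remains to prove the upper bound, so let $R$ be $\{0,1\}$-free.

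Write $a\preceq b$ if $b=c+\ell ar+d$, where each of $c,\ell,r,d\in R$ may be absent. By distributivity this is a preorder. If a gate $Y$ is below $X$, then $[Y]\preceq[X]$.

\subsection{Step 1: Sums inside one class}

The following lemma is a non-commutative counterpart of the existence of rank functions in \cite{GHKL}, and its proof builds on the argument given there.

\begin{lemma}\label{lem-sum}
Let $e,f$ be multiplicative idempotents and $x_1,\dots,x_l\in eRf$ with $l\geq2$. If $x_1+\dots+x_l\preceq x_i$ for all $i$, then $x_1+\dots+x_l=x_1+x_l$.
\end{lemma}

\begin{proof}
Let $g\in eRe$ be a multiplicative idempotent, $z=\omega g$ and $u=z+e+z$. Then $z+z=zz=zu=uz=z$ and $z+u=u+z=uu=u$. So $z$ and $u$ are the additive and the multiplicative identity of the substructure $\{z\}\cup\{ku\mid k\geq1\}$. As $R$ is $\{0,1\}$-free, they are equal:
\begin{equation}\label{eq-absorb}
\omega g+e+\omega g=\omega g .
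\end{equation}
The same holds in $fRf$.

Let $M$ be the additive semigroup $eRf$. For $x,y\in M$ write $x\leq y$ if $x$ is a factor of $y$ in $M$, that is, $y=c+x+d$ with $c,d\in M$ possibly absent. This preorder is preserved by left multiplication with $eRe$ and by right multiplication with $fRf$. The map $x\mapsto\omega x=(\omega e)x$ is an endomorphism of $M$, so its image $\omega M$ is a band. Taking $g=e$ in \eqref{eq-absorb} gives $(\omega+1)x=\omega x$ for all $x\in M$.

Multiplying \eqref{eq-absorb} by $x$ shows $x\leq\omega(gx)$. Together with the symmetric statement we get, for all multiplicative idempotents $g\in eRe$ and $h\in fRf$,
\begin{equation}\label{eq-star}
x\leq\omega x\leq\omega(gxh).
\end{equation}

\emph{Claim.} If $a,b\in M$, $s\in\{a+b,b+a\}$ and $s\preceq a$, then $\omega s\leq\omega a$ and $\omega b\leq a$.

Write $a=c+\ell sr+d$. Multiplying by $e$ and $f$, we may assume that $\ell\in eRe$ and $r\in fRf$ are present and that $c,d$ are in $M$ or absent. Put $g=\ell^\omega$ and $h=r^\omega$. From $\ell sr\leq a\leq s$ we obtain $\ell^{i+1}sr^{i+1}\leq\ell^isr^i$ for all $i$. Thus $gsh\leq a$, and \eqref{eq-star} gives $\omega s\leq\omega(gsh)\leq\omega a$.

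Now substitute the equation for $a$ repeatedly into the summand $a$ of $s$. This writes $a$ as a sum in which $\ell br,\ell^2br^2,\dots,\ell^kbr^k$ occur as summands, for any $k$. For large $k$, the summand $gbh$ occurs more than $|R|$ times, so two of the initial sums ending at these occurrences are equal. Hence there are $\sigma\leq a$ and $w\geq gbh$ with $\sigma=\sigma+w=\sigma+\omega w$. Therefore $\omega b\leq\omega(gbh)\leq\omega w\leq\sigma\leq a$, which proves the claim.

\smallskip
Let $a=x_1+\dots+x_{i-1}$, $b=x_i$ and $s=a+b$. By assumption $s\preceq a$ and $s\preceq b$. Applying the claim twice, we get
\[
b\leq\omega b\leq a\leq s\leq\omega s\leq\omega a\leq b .
\]
By induction on $i$, all elements $x_i$ and $\omega x_i$ are $\mathcal J$-equivalent in $M$. By (S1), $x_i=(\omega+1)x_i=\omega x_i$. Applying the endomorphism $x\mapsto\omega x$ shows that the $x_i$ are also $\mathcal J$-equivalent in the band $\omega M$. Now use (S2).
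\end{proof}

\subsection{Step 2: A parallel evaluation algorithm}

Number the equivalence classes $J_1,J_2,\dots$ of $\preceq$ along a linear extension of their order. The algorithm has one phase for each class, and after phase $k$ every gate with a value in $J_1\cup\dots\cup J_k$ is an input gate. Consider phase $k$, and call an inner gate \emph{current} if its value is in $J_k$. All inner gates below a current gate are current. It suffices to compute a guess that is correct on all current gates. By Lemma~\ref{lem-guess}, we can then finish the phase by turning the confirmed gates into input gates.

Associate with each gate $X$ a non-empty list of elements whose sum, in the given order, is $[X]$. An input gate has the list $([X])$. For $X=Y+Z$, concatenate the lists of $Y$ and $Z$. For $X=Y\cdot Z$, list in lexicographic order the products of an entry for $Y$ with an entry for $Z$. If the list of $X$ is $m_1,\dots,m_l$, let
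\[
\mu(X)=\begin{cases}m_1&\text{if }l=1,\\ m_1+m_l&\text{if }l\geq2.\end{cases}
\]
We obtain $m_1$ (resp., $m_l$) by replacing every addition gate with its left (resp., right) input. Moreover, $l\geq2$ holds exactly if an addition gate is below $X$. So $\mu$ can be computed in $\AC^0(\NL,\CEP(\mR))$.

Let $n=|R|+1$. A \emph{term} is a non-empty formal product $r_0X_1r_1\cdots X_dr_d$, where $0\leq d\leq2n$, the $X_i$ are inner gates, and each $r_i$ is in $R$ or absent. Its \emph{value} is obtained by replacing each $X_i$ with $[X_i]$. When we substitute into a term, we replace input gates with their values and multiply adjacent constants. Define a circuit $\D$ over $\aR$ whose gates are the polynomially many terms.
\begin{itemize}
\item A term with $d=0$ is an input gate.
\item If $X_1=Y+Z$, the term is the sum of the two terms obtained by substituting $Y$ and $Z$ for $X_1$, in this order.
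\item If $X_1=Y\cdot Z$, substitute $YZ$ for $X_1$. If the result contains $2n+1$ gates, replace the middle gate $X$ with $\mu(X)$. The original term is a copy of the resulting term.
\end{itemize}
Each rule replaces one gate with at most two gates strictly below it, so $\D$ is acyclic. Copies can be eliminated in logspace. Our guess for an inner gate $G$ is the element that $\D$ computes at the term $G$.

Let $G$ be current. The guess is correct if no replacement of $X$ with $\mu(X)$ below the term $G$ changes a value. We show this from the top down. Every term that we meet consists of current gates and constants, and by induction its value is $\preceq[G]$. So consider a replacement in a product with value $u[X]v\preceq[G]$. Here $u=u_1\cdots u_n$ and $v=v_1\cdots v_n$, where each $u_i$ and $v_i$ has the value of a current gate as a factor. Hence $[G]\preceq u_i$ and $[G]\preceq v_i$.

Two of the $n$ prefixes of $u$ are equal, say $p=u_1\cdots u_i=pu_{i+1}\cdots u_{i'}$. With $e=(u_{i+1}\cdots u_{i'})^\omega$ we get $u=pet$ for some $t$, and $[G]\preceq e$. Symmetrically, $v=t'fp'$ with $f$ idempotent. Let $m_1,\dots,m_l$ be the list of $X$. We may assume $l\geq2$. The elements $x_i=etm_it'f$ satisfy
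\[
x_1+\dots+x_l\preceq u[X]v\preceq[G]\preceq e\preceq x_i .
\]
By Lemma~\ref{lem-sum}, $u[X]v=p(x_1+\dots+x_l)p'=p(x_1+x_l)p'=u\mu(X)v$. This completes the proof of Theorem~\ref{thm-semiring}.\qed

\section{A self-simulating structure}

The remaining theorems follow from Proposition~\ref{prop-main}, which places an infinite family of partial algebras inside one finite structure. In this section, elements of partial algebras are non-empty bit strings.

\begin{definition}
A \emph{uniform family} is a sequence $(\F_j)_{j\geq1}$ of partial algebras over one signature, with arities at most $7$. The domain of $\F_j$ consists of the non-empty bit strings of length at most $2^j$. A logspace machine, given $1^{2^j}$, an operation symbol and arguments, must compute the result or report that it is undefined.
\end{definition}

Our reductions keep track of how the values in a simulation depend on the simulated Boolean circuit.

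\begin{definition}
Let $C$ be a Boolean circuit with gate values $y_1,\dots,y_n$. A \emph{realization} of $C$ over a partial algebra is a circuit, all of whose gates are defined, together with $C$ and the following data.
\begin{itemize}
\item Every gate $X$ has a \emph{time} $\tau(X)\in\{1,\dots,n\}$, and $\tau(Y)\leq\tau(X)$ for all inputs $Y$ of $X$.
\item For every $t$ there is a gate $O_t$ with $\tau(O_t)=t$ whose value begins with the bit $y_t$.
\item Every gate $X$ has a \emph{scope} $I_X\subseteq\{1,\dots,\tau(X)-1\}$ and a \emph{table} with a tuple of elements for each $\alpha\in\{0,1\}^{I_X}$. The entry for the true assignment $(y_i)_{i\in I_X}$ consists of the values of $X$ and of its inputs. The other entries are arbitrary.
\end{itemize}
The \emph{width} of the realization is $\max_X|I_X|$.
\end{definition}

\begin{proposition}\label{prop-main}
For every uniform family $(\F_j)$ there are a finite structure $\A$ and a number $j_0$ with the following properties.
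\begin{enumerate}[(a)]
\item $\CEP(\A)$ is in $\NC$ with an oracle that, given $1^{2^j}$ and a circuit over $\F_j$, evaluates this circuit.
\item Let $J>j_0$. Suppose we are given a realization over $\F_J$, with $N$ gates and width at most $2$, of a Boolean circuit with $n$ gates, and a gate $t$. Then we can compute an instance of $\CEP(\A)$ that is positive if and only if $y_t=1$. This takes $O(J)$ applications of a fixed logspace function to strings of length at most $N^{O(1)}(n2^J)^{O(J)}$.
\end{enumerate}
The structure $\A$ can be computed from the machine for $(\F_j)$ and its space bound.
\end{proposition}

The proof has three steps. We first move the data of a partial algebra into a register that can be written and compared, but not read. We then show how to halve such a register. Finally we take a fixed point.

\begin{definition}
A \emph{register algebra} with $h$ cells is a partial algebra on a set $Q\times\{0,1\}^h$. An element $(q,r)$ has the \emph{control} $q$, a non-empty bit string, and the \emph{register} $r$. It is written as the string $qr$.

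A $k$-ary operation $f$ is given by a partial function $f^Q:Q^k\to Q$ and, for each tuple $\bar q$ in the domain of $f^Q$ and each cell, an \emph{action}. An action is a constant bit or a non-empty set $E\subseteq\{1,\dots,k\}$. On arguments with controls $\bar q$, the operation is defined if $f^Q(\bar q)$ is defined and, in every cell whose action is a set $E$, the arguments indexed by $E$ agree. The result has control $f^Q(\bar q)$, and each cell receives the constant or the common bit.
\end{definition}

Actions that we do not specify are the constant $0$. In all our register algebras, control functions and actions are computable in logspace, with the size parameters given in unary.

\begin{lemma}\label{lem-control}
A circuit over such a register algebra can be evaluated in $\AC^0(\NL)$ from a guess for the controls that is correct on all defined gates.
\end{lemma}

\begin{proof}
To guess a cell of a gate, determine its action from the guessed controls of the inputs. If the action is a set $E$, move to input number $\min E$ and repeat until a constant is found. For a defined gate this visits only defined gates, so the result is correct. Apply Lemma~\ref{lem-guess}.
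\end{proof}

We say that evaluation over $\B$ \emph{reduces} to evaluation over $\B'$ if there are two functions in $\AC^0(\NL)$ as follows. The first maps a circuit $\D$ over $\B$ to a circuit $\D'$ over $\B'$ with at most as many gates. The second evaluates $\D$, given the evaluation of $\D'$. The algorithms below are uniform in the size parameters.

\subsection{Step 1: Reduction to register algebras}

Fix a signature $\Sigma$ with arities at most $7$. Let $U$ be a deterministic Turing machine with a read-only input tape, a work tape and a write-only output tape. It defines a partial algebra $\A(U,m)$ on $\{0,1\}^m$: we put $f(x_1,\dots,x_k)=v$ if $U$ accepts $1^m\#f\#x_1\cdots x_k$ with output $v\in\{0,1\}^m$.

A \emph{configuration} consists of the state, the work tape, the head positions and the number of output bits written so far. It \emph{asks for} $(l,i)$ if it is not halting and the input head is on bit $i$ of $x_l$. A move writes at most one output bit. It is determined by $m$, $f$, the configuration and the bit asked for, if any.

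We define a register algebra $\B(U,m,s)$, where $s\leq m$. Its $8m$ cells form eight \emph{blocks} of length $m$, indexed by $\mathbb Z_8$. Its controls are
\[
\op{word}(w),\qquad\op{port}(b,a,i),\qquad\op{run}(f,a,i,L,\gamma,b).
\]
Here $w$ is a bit string of length at most $s$, $b$ is a bit, $a\in\mathbb Z_8$, $1\leq i\leq m$, $f\in\Sigma$ has arity $k$, $L\subseteq\{1,\dots,k\}$, and $\gamma$ is a configuration encoded with at most $s$ bits. Controls are encoded with $O(s+\log m)$ bits, and the code of $\op{port}(b,a,i)$ begins with $b$.

For $v\in\{0,1\}^m$ let $\pi(v,a,i)$ be the element with control $\op{port}(v_i,a,i)$ that has $v$ in block $a$ and zeros elsewhere. It exposes one bit of $v$, and its register records which string the bit came from. The operations are as follows. They are undefined on arguments of any other form.
\begin{itemize}
\item The nullary operation $\op{empty}$ gives the empty word. The unary operations $\op{app}_0,\op{app}_1$ append a bit to a word if the length bound permits.
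\item If $w$ encodes a triple $(f,a,i)$, then $\op{start}(\op{word}(w))=\op{run}(f,a,i,\emptyset,\gamma_0,0)$, where $\gamma_0$ is the initial configuration.
\item The unary operation $\op{step}$ applies to $\op{run}(f,a,i,L,\gamma,b)$. It performs a move if $\gamma$ is not halting and asks for nothing. Otherwise it returns its argument.
\item The binary operation $\op{feed}$ applies to $\op{run}(f,a,i,L,\gamma,b)$ and $\op{port}(b',a+l,i')$, where $1\leq l\leq k$. The action in block $a+l$ is $\{2\}$ (copy) if $l\notin L$, and $\{1,2\}$ (compare) if $l\in L$. The index $l$ is added to $L$. If $\gamma$ asks for $(l,i')$, then a move is performed with the bit $b'$.
\item The unary operation $\op{finish}$ applies to $\op{run}(f,a,i,\{1,\dots,k\},\gamma,b)$ if $\gamma$ is accepting with $m$ output bits written. It returns $\op{port}(b,a,i)$, keeps block $a$ and clears the other blocks.
\end{itemize}
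Performing a move updates $\gamma$. If the move writes output bit number $u$, then cell $u$ of block $a$ is set to this bit, and so is $b$ if $u=i$. The operation is undefined if $u>m$ or if the new configuration needs more than $s$ bits. In $\op{step}$ and $\op{feed}$, everything else is taken from the first argument.

\begin{lemma}\label{lem-register}
Fix a logspace machine $U$ that always halts. Suppose that $s$ bits suffice for all triples $(f,a,i)$ and for all configurations reached on inputs $1^m\#f\#x_1\cdots x_k$.
\begin{enumerate}[(a)]
\item Evaluation over $\B(U,m,s)$ reduces to evaluation over $\A(U,m)$. Circuits with fewer than $m$ gates are mapped to the empty circuit.
\item A realization over $\A(U,m)$ can be transformed in logspace into a realization of the same Boolean circuit over $\B(U,m,s)$. The width is unchanged, and the number of gates grows by a factor $m^{O(1)}$.
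\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\D$ be the given circuit. The words are found by following chains of $\op{app}$ gates. A $\op{finish}$ gate has the \emph{header} $(f,a,i)$ if following first inputs from it leads through $\op{step}$ and $\op{feed}$ gates to a $\op{start}$ gate whose word encodes $(f,a,i)$. We call this path its \emph{chain}.

For $1\leq l\leq k$, consider the $\op{feed}$ gates on the chain whose second input is a $\op{finish}$ gate with block $a+l$ in its header. The second input of the earliest one is the $l$-th \emph{source}. The circuit $\D'$ consists of those $\op{finish}$ gates which, together with all their iterated sources, have a header and all their sources. Such a gate is labelled with $f$, and its inputs are its sources.

We claim that every $\op{finish}$ gate $X$ that is defined in $\D$ belongs to $\D'$, has a value $v$ there, and has the value $\pi(v,a,i)$ in $\D$, where $(f,a,i)$ is its header. By induction, the second inputs along its chain have values $\pi(x,a+l,i')$. Since $1\leq l\leq7$, the blocks $a,a+1,\dots,a+k$ are distinct. Each $l$ occurs, because $L$ is full at the end. The first occurrence copies the $\D'$-value $x_l$ of the $l$-th source into block $a+l$, which never changes afterwards. Every later occurrence is compared with this block, and hence has $x=x_l$. So the chain simulates the run of $U$ on $1^m\#f\#x_1\cdots x_k$. This run accepts, and its output is in block $a$. The claim follows. As the run has at least $m$ moves, no $\op{finish}$ gate is defined if $\D$ has fewer than $m$ gates. In that case we take $\D'$ to be empty.

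The evaluation of $\D'$ thus gives the controls of all defined $\op{finish}$ gates. We guess the control of a $\op{start}$, $\op{step}$ or $\op{feed}$ gate by following first inputs back to the $\op{start}$ gate and replaying the chain with these port controls. For a defined gate, the argument above shows that we replay an initial part of a genuine run of $U$. We may therefore abort if the logarithmic space bound of $U$ is exceeded. Now apply Lemma~\ref{lem-control}.

(b) For every gate $X=f(Y_1,\dots,Y_k)$ and all $a,i$ we construct a gate $X_{a,i}$ with value $\pi([X],a,i)$. Build the word for $(f,a,i)$ and apply $\op{start}$. Add $T=m^{O(1)}$ rounds, where $T$ bounds the running time of $U$, and apply $\op{finish}$. A round consists of a $\op{step}$ gate, followed by a $\op{feed}$ gate with second input $(Y_l)_{a+l,i'}$ for every pair $(l,i')$. All comparisons succeed, and each round performs at least one move until $U$ accepts. So all gates are defined.

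The new gates inherit the time and scope of $X$. Their values, and those of their inputs, can be computed in logspace from $[Y_1],\dots,[Y_k]$. We obtain their tables by doing this for each entry in the table of $X$, with an arbitrary result if the computation fails. The new $O_t$ is $(O_t)_{0,1}$.
\end{proof}

\subsection{Step 2: Halving the register}

Let $\B$ be a register algebra with an even number $h$ of cells and with controls of length at most $s$. Divide the cells into two \emph{halves}, numbered $0$ and $1$. We define a register algebra $H(\B)$ with $h/2$ cells. Its controls are
\[
\op{bit}(b),\qquad\op{word}(w),\qquad\op{half}(p,q),
\]
where $b,p$ are bits, $|w|\leq s+1$, and $q\in Q$ is a control of $\B$. They are encoded with $s+O(1)$ bits, and the code of $\op{bit}(b)$ begins with $b$.

Every operation $f$ of $\B$ gets one more argument, the \emph{hint}. If $f^Q(q_1,\dots,q_k)=q$, then
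\[
f(\op{half}(p,q_1),\dots,\op{half}(p,q_k),\op{word}(pq))=\op{half}(p,q).
\]
The actions are those that $f$ has in half $p$ of $\B$. There are also five fresh operation symbols. Three of them build words as in Step~1, and the other two are
\begin{align*}
\op{select}(\op{bit}(b),\op{word}(w_0),\op{word}(w_1))&=\op{word}(w_b),\\
\op{certify}(\op{half}(p,q))&=\op{bit}(p)\quad\text{if $q$ begins with $p$.}
\end{align*}
In all other cases the operations are undefined.

\begin{lemma}\label{lem-half}
\begin{enumerate}[(a)]
\item Evaluation over $H(\B)$ reduces to evaluation over $\B$.
\item A realization over $\B$ of width $d$ of a Boolean circuit with $n$ gates can be transformed in logspace into a realization over $H(\B)$ of width at most $d+2$. The number of gates grows by a factor $O(n2^ds)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the given circuit $\D$, delete all hint edges, and keep the gates below which only symbols of $\B$ then occur. This is the circuit $\D'$ over $\B$. It contains the input of every defined $\op{certify}$ gate. Given the evaluation of $\D'$, we guess the value of a gate $\op{certify}(X)$ as follows.
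\begin{itemize}
\item If $X$ is defined in $\D'$, guess the first bit of its value.
\item Otherwise choose a gate $Y$ below $X$ in $\D'$ that is undefined but has defined inputs. If a comparison at $Y$ fails, choose one that does. If it lies in half $p'$, guess $1-p'$.
\end{itemize}
In all remaining cases the guess is arbitrary.

Suppose that $\op{certify}(X)$ is defined in $\D$ with control $\op{bit}(p)$. Then every gate $Z$ below $X$ in $\D'$ has a control $\op{half}(p,q_Z)$ in $\D$, with this same $p$. By induction, if $Z$ is defined in $\D'$, then its control there is $q_Z$, and half $p$ of its register there is its register in $\D$. In the first case the guess is therefore correct. In the second case, $Y$ is defined in $\D$. So the control function is defined at $Y$, and all comparisons in half $p$ succeed. Since $Y$ is undefined in $\D'$, some comparison fails, and it lies in half $1-p$. Again the guess is correct.

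We now know the values of all defined $\op{certify}$ gates. The word at a defined gate is found in logspace by following a single path through appending gates and $\op{select}$ gates, where the known bits decide which input to take. The control of every other defined gate can be read from its hint. Apply Lemma~\ref{lem-control}.

(b) For $t=1,\dots,n$ we construct gates of time $t$, among them a gate $O'_t$ with control $\op{bit}(y_t)$ and zero register. For each old gate $X$ with $\tau(X)\leq t$ we make a copy $X^t$. Its ordinary inputs are the copies $Y^t$ of the inputs $Y$ of $X$.

To build the hint of $X^t$, let $I$ consist of $I_X$ and the inputs of gate $t$ in the Boolean circuit. Then $I\subseteq\{1,\dots,t-1\}$ and $|I|\leq d+2$. For $\alpha\in\{0,1\}^I$, let $p_\alpha$ be the value that $\alpha$ implies for gate $t$, and let $q_\alpha$ be the control that the table of $X$ gives for $X$. The hint is a complete decision tree of $\op{select}$ gates that queries the gates $O'_i$ with $i\in I$. At the leaf for $\alpha$ it builds the word $p_\alpha q_\alpha$. Finally, let $O'_t=\op{certify}((O_t)^t)$.

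By induction on $t$ and along the circuit, $X^t$ is defined. It has control $\op{half}(y_t,q)$, where $q$ is the control of $[X]$, and it holds half $y_t$ of the register of $[X]$. Since $[O_t]$ begins with $y_t$, the gate $O'_t$ is defined and has the required value.

We give $X^t$ and the gates of its hint the scope $I$, and we give $O'_t$ the scope of $(O_t)^t$. For the true assignment $\alpha$, the values of these gates and of their inputs are computable in logspace from $\alpha$ and the table of $X$. The same computation for every $\alpha$ gives the tables.
\end{proof}

\subsection{Step 3: The fixed point}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Let $m_j=2^{j+3}$. For an arbitrary machine $U$ put
\[
\B_j(U)=H^5\bigl(\B(U,m_{j+1},j^2)\bigr).
\]
The operation symbols of this algebra do not depend on $U$, $j$ or $\Sigma$. Their arities are at most $7$: the symbols from Step~1 have arity at most $2$ and gain five arguments, and the later ones have arity at most $3$ and gain at most four. We can therefore \emph{choose} $\Sigma$ to be the disjoint union of these symbols and the signature of $(\F_j)$.

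The algebra $\B_j(U)$ has $8m_{j+1}/32=m_j/2$ cells. Its controls have length $O(j^2)$, independently of $U$. Consider the disjoint union of $\B_j(U)$ and $\F_j$, in which each operation is defined only within its own part. For large $j$ we encode its elements in $\{0,1\}^{m_j}$ by appending a bit that names the part and then padding with $10\cdots0$. This preserves first bits.

Let $V$ be the machine that, given $U$ and $1^{m_j}\#f\#x_1\cdots x_k$, computes the operation $f$ of this disjoint union on the encoded arguments. It rejects if the result is undefined, the input is malformed, or $j$ is too small for the encoding. It works in logspace and always halts. Indeed, $V$ never runs $U$: it performs at most one move of $U$, on a configuration that is written in its input.

By Kleene's recursion theorem (see \cite{Sipser}), there is a machine $U$ that writes down its own description and then runs $V$ on this description and its input. The description has constant size, so $U$ works in logspace. Its configurations on inputs with $m=m_{j+1}$ have $O(j)$ bits. Hence there is a $j_0$ such that, for all $j\geq j_0$, the encoding exists and Lemma~\ref{lem-register} applies with $m=m_{j+1}$ and $s=j^2$. The machine $U$, its space bound and $j_0$ are all computable. Write $\A_j=\A(U,m_j)$. Apart from strings that encode nothing and are never produced,
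\begin{equation}\label{eq-fix}
\A_j\ \cong\ \F_j\ \sqcup\ H^5\bigl(\B(U,m_{j+1},j^2)\bigr)\qquad(j\geq j_0).
\end{equation}
Let $\A$ consist of the values of circuits over $\A_{j_0}$ and a new element $\bot$. An operation returns $\bot$ if it is undefined or if one of its arguments is $\bot$.

\smallskip
(a) In a circuit over $\A$, all gates above an input gate $\bot$ have the value $\bot$. Remove them, and replace the other input gates with fixed circuits. For an input of size $n$ this gives a circuit over $\A_{j_0}$ with $O(n)$ gates.

In a circuit over $\A_j$, a gate is undefined if symbols from both parts of \eqref{eq-fix} occur below it. The remaining gates form one circuit over each part. The oracle evaluates the circuit over $\F_j$. Five applications of Lemma~\ref{lem-half}(a) and one of Lemma~\ref{lem-register}(a) reduce the other one to a circuit over $\A_{j+1}$. The number of gates never grows, and the new circuit is empty once $m_{j+1}$ exceeds it. Thus the algorithm consists of $O(\log n)$ oracle calls and $\AC^0(\NL)$ computations, on strings of polynomial length.

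(b) By \eqref{eq-fix}, a realization over $\F_J$ is a realization over $\A_J$. One application of Lemma~\ref{lem-register}(b) and five of Lemma~\ref{lem-half}(b) turn a realization over $\A_{j+1}$ into one over $\A_j$. We do this for $j=J-1,\dots,j_0$. The width never exceeds $10J+2$, so each step multiplies the number of gates by $(n2^J)^{O(1)}$. This gives the length bound. At the end, $O_t$ has control $\op{bit}(y_t)$ and zero register, and we ask whether its value is the element for $y_t=1$.
\end{proof}

\section{Applications of the construction}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
The algebra $\F_j$ uses elements $\op{word}(w)$ and $\op{gate}(b,w)$ with $|w|\leq2^j-2$, where the code of the latter begins with $b$. Words are built as before. There are two further operations, both defined only if the first argument is $\op{word}(\langle C,t\rangle)$ for some $C\in\K$ and some gate $t$ of $C$. If $t$ is the constant $b$, then a unary operation returns $\op{gate}(b,\langle C,t\rangle)$. If $t$ applies $\varphi$ to the gates $t_1,t_2$, then a ternary operation maps
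\[
\op{word}(\langle C,t\rangle),\quad\op{gate}(b_1,\langle C,t_1\rangle),\quad\op{gate}(b_2,\langle C,t_2\rangle)
\]
to $\op{gate}(\varphi(b_1,b_2),\langle C,t\rangle)$. This is a uniform family.

By induction, every value $\op{gate}(b,\langle C,t\rangle)$ of a circuit satisfies $b=y_t$. The word $\langle C,t\rangle$ is found by following first inputs. By Lemma~\ref{lem-guess}, circuits over $\F_j$ can be evaluated in $\AC^0(\NL,\CVP(\K))$. Proposition~\ref{prop-main}(a) gives the upper bound.

Conversely, for $C\in\K$ we can construct in logspace a realization of width at most $2$ over $\F_J$, where $J=O(\log|C|)$ and $J>j_0$. At time $t$ it builds $\langle C,t\rangle$ and applies the appropriate operation, and the scope consists of the inputs of $t$. Proposition~\ref{prop-main}(b) applies a logspace function $O(\log|C|)$ times to strings of length $2^{O(\log^2|C|)}$. This takes space $O(\log^3|C|)$. Circuits outside $\K$ are mapped to a fixed negative instance.
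\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intermediate}]
Let $G$ be a set of positive integers such that $j\in G$ is decidable in space $O(j)$. For $j\notin G$, all operations of $\F_j$ are undefined. For $j\in G$, the algebra $\F_j$ uses pairs $(b,d)$ of a bit and a counter with $2^j-1$ bits. It has the constants $(0,0)$ and $(1,0)$. Each binary Boolean function $\varphi$ gives an operation
\[
(b,d),(b',d')\ \mapsto\ (\varphi(b,b'),\,1+\max(d,d')),
\]
which is undefined if the counter overflows. Let $\A_G$ be the structure from Proposition~\ref{prop-main}, and let $X_G$ be the oracle in part~(a).

Let $\lambda(n)=\log\log n+O(1)$ be the least $j$ with $n<2^{2^j-1}$. Let $L_G$ be the restriction of $\CVP$ to circuits whose number $n$ of gates satisfies $\lambda(n)\in G$. Such a circuit is its own realization over $\F_{\lambda(n)}$, with width at most $2$. The tables need the depths of the gates, which can be computed in $\NC$. With $J=\lambda(n)$, the length bound in part~(b) is $n^{O(\log\log n)}$, and only finitely many circuits have $\lambda(n)\leq j_0$. Hence:
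\begin{enumerate}[(i)]
\item If $\CEP(\A_G)\in\NC$, then $L_G\in\tNC$.
\item If $\CEP(\A_G)$ is $\Ptime$-hard under $\NC$ Turing reductions, then $\CVP\in\NC^{X_G}$.
\end{enumerate}
By assumption $\CVP\notin\tNC$. If $G$ is cofinite, then $L_G$ is a finite variant of $\CVP$, so $L_G\notin\tNC$. If $G$ is finite, then defined gates have bounded depth, so $X_G\in\NC$ and $\CVP\notin\NC^{X_G}$.

We combine these two cases by delayed diagonalization. Take effective enumerations $M_1,M_2,\dots$ of the $\tNC$ algorithms and $M'_1,M'_2,\dots$ of the $\NC$ oracle algorithms, each with explicit resource bounds. A Turing machine runs forever through stages $1,2,\dots$, and we put $j\in G$ if and only if its $j$-th step belongs to an odd stage. In each stage, let $G'$ be the set that would result if this stage never ended. The machine knows $G'$ from the times at which the earlier stages ended.
\begin{itemize}
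\item In stage $2i-1$ the set $G'$ is cofinite. The machine searches for an input on which $M_i$ disagrees with $L_{G'}$.
\item In stage $2i$ the set $G'$ is finite. The machine searches for an input on which $M'_i$ with oracle $X_{G'}$ disagrees with $\CVP$.
\end{itemize}
Each search succeeds. The machine then stays in the stage until its number of steps exceeds every $j$ whose membership in $G'$ was used. So the disagreement persists for $G$. Thus $L_G\notin\tNC$ and $\CVP\notin\NC^{X_G}$. Membership of $j$ in $G$ is decided in space $O(j)$ by simulating $j$ steps. By (i) and (ii), the structure $\A_G$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-undecidable}]
If $Z$ halts within $j$ steps, let $\F_j$ have the constants $0,1$ and all binary Boolean functions on them. Otherwise let all its operations be undefined. If $Z$ never halts, then the oracle in Proposition~\ref{prop-main}(a) is trivial. If $Z$ halts, then part~(b) applies with a constant $J$ to all Boolean circuits, and gives a logspace reduction from $\CVP$.
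\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-axioms}]
It suffices to construct from $\A$ a structure $R$ of the required kind such that $\CEP(\A)$ reduces to $\CEP(R)$ in logspace and $\CEP(R)\in\AC^0(\NL,\CEP(\A))$.

We first pass to one commutative operation; compare \cite{BM}. Let $S$ consist of the elements of $\A$, a new element $z$, and all tuples $(f,a_1,\dots,a_l)$, where $f$ has arity $k$, $0\leq l<k$, and the $a_i$ are in $\A$. The product $\circ$ of such a tuple and an element $a$ of $\A$, in either order, is $(f,a_1,\dots,a_l,a)$ if $l+1<k$, and $f(a_1,\dots,a_l,a)$ if $l+1=k$. All other products are $z$. Clearly $\CEP(\A)$ reduces to $\CEP(S,\circ)$.

For the converse, regard $z$ as undefined. A defined gate has a value of the form $(f,a_1,\dots,a_l)$ exactly if it is such an input gate, or if $l\geq1$ and one of its inputs has a value of the form $(f,a_1,\dots,a_{l-1})$. So these gates, and the origins of their entries, can be identified within bounded distance. The other defined inner gates apply an operation of $\A$ to arguments that are found in the same way. This gives a circuit over $\A$ whose values yield a correct guess for all defined gates, and Lemma~\ref{lem-guess} applies.

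Now take $\circ$ as one of the operations $+,\cdot$ on $S$, and the constant function $z$ as the other. The constant operation is associative. Distributivity holds because both sides always equal $z$. This settles the first two cases.

For the third case let $R=(S\times\{1,2\})\cup\{z'\}$, with $(x,1)\cdot(y,1)=(x\circ y,2)$ and $(x,2)+(x,2)=(x,1)$. All other sums and products are $z'$. Both operations are commutative. They are associative because every sum or product of three elements is $z'$. A $\circ$-gate is simulated by a product followed by a sum. Conversely, we guess the first components of the values by treating each addition gate as a copy of its left input, and the second components from the labels. Then we apply Lemma~\ref{lem-guess}, regarding $z'$ as undefined.
\end{proof}

\section{Conclusion and outlook}

The dichotomy for circuit evaluation over finite semirings does not depend on commutativity of addition. Unless $\Ptime\subseteq\tNC$, it does depend on both associative laws and on distributivity, and so it does not extend to all finite structures.

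Some hypothesis is needed in Theorem~\ref{thm-intermediate}, since the dichotomy is trivially true if $\Ptime=\NC$. We do not know whether $\Ptime\neq\NC$ suffices. Our proof loses a factor $n$ in each of $O(\log\log n)$ applications of Lemma~\ref{lem-half}. Under $\Ptime\neq\NC$ alone, Theorem~\ref{thm-undecidable} already excludes a dichotomy with a decidable criterion. We also leave open what happens if only one of the two distributive laws is kept.

\begin{thebibliography}{99}

\bibitem{BM} M.~Beaudry and P.~McKenzie. Circuits, matrices, and nonassociative computation. \emph{J. Comput. Syst. Sci.} 50(3), 1995.

\bibitem{BMPT} M.~Beaudry, P.~McKenzie, P.~P\'eladeau, and D.~Th\'erien. Finite monoids: from word to circuit evaluation. \emph{SIAM J. Comput.} 26(1), 1997.

\bibitem{DRS} B.~Durand, A.~Romashchenko, and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. Syst. Sci.} 78(3), 2012. arXiv:0910.2415.

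\bibitem{Gacs} P.~G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103, 2001.

\bibitem{GHKL} M.~Ganardi, D.~Hucke, D.~K\"onig, and M.~Lohrey. Circuit evaluation for finite semirings. \emph{STACS 2017}. arXiv:1602.04560. Journal version: Circuits and expressions over finite semirings, \emph{ACM Trans. Comput. Theory} 10(4), 2018.

\bibitem{Howie} J.~M. Howie. \emph{Fundamentals of Semigroup Theory}. Oxford University Press, 1995.

\bibitem{KK} P.~Kawa{\l}ek and J.~Krzaczkowski. Complexity classes arising from circuits over finite algebraic structures. \emph{LICS 2026}. arXiv:2604.21831.

\bibitem{Lad75a} R.~E. Ladner. The circuit value problem is log space complete for P. \emph{SIGACT News} 7(1), 1975.

\bibitem{Lad75b} R.~E. Ladner. On the structure of polynomial time reducibility. \emph{J. ACM} 22(1), 1975.

\bibitem{MS} E.~W. Mayr and A.~Subramanian. The complexity of circuit value and network stability. \emph{J. Comput. Syst. Sci.} 44(2), 1992.

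\bibitem{MTLBD} C.~Moore, D.~Th\'erien, F.~Lemieux, J.~Berman, and A.~Drisko. Circuits and expressions with nonassociative gates. \emph{J. Comput. Syst. Sci.} 60(2), 2000.

\bibitem{RS} J.~Rhodes and B.~Steinberg. \emph{The q-theory of Finite Semigroups}. Springer, 2009.

\bibitem{Sipser} M.~Sipser. \emph{Introduction to the Theory of Computation}, 3rd edition, Section~6.1. Cengage, 2013.

\bibitem{Vol} H.~Vollmer. The gap-language-technique revisited. \emph{CSL 1990}.

\end{thebibliography}

\end{document}
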